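\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\E{{\mathbb E}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\L{{\mathcal L}}
\def\e{{\varepsilon}}
\def\bA{{\bf A}}
\def\bF{{\bf F}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dimH}{dim_H}
\DeclareMathOperator{\dimp}{dim_P}

\begin{document}

\title[Dvoretzky covering by general open sets]{An entropy formula for Dvoretzky covering by general open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

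\begin{abstract}
Let $\bA=(A_n)_{n\in\N}$ be a sequence of open sets, which are translated independently and uniformly on the $d$-dimensional torus. We define a deterministic entropy index $\kappa(\bA)$ and prove that almost surely every point is covered infinitely often if $\kappa(\bA)>d$. Conversely, if $d\ge2$, $\kappa(\bA)<d$ and the complements of the sets satisfy a density condition, then for almost all orientations of the sets the points covered only finitely often form a set of Hausdorff dimension $d-\kappa(\bA)$. This determines the threshold in Dvoretzky's covering problem for typically oriented sets of general shape. Neither the density condition nor the typicality can be omitted. Analogous results hold on spheres and, with random dilations, on the circle.
\end{abstract}

\maketitle

\section{Introduction and main theorem}\label{intro}

Random covering sets go back to Borel's work on randomly placed arcs. Given subsets $A_n$ of the torus $\T^d:=\R^d/\Z^d$ and independent uniformly distributed points $x_n\in\T^d$, one considers the set $\limsup_{n\to\infty}(x_n+A_n)$ of points that are covered infinitely often. Its Lebesgue measure $\L$ is almost surely $0$ if $\sum_n\L(A_n)<\infty$, and almost surely $1$ otherwise. In the first case one asks for its dimension. In the second case one asks whether it is the whole torus and, if not, how large its complement is.

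The first question is well understood for sets of general shape. After the cases of arcs \cite{FW} and rectangle-like sets \cite{JJKLS,Pe}, Feng, J\"arvenp\"a\"a, J\"arvenp\"a\"a and Suomala \cite{FJJS} found the dimension for all measurable generating sets satisfying a density condition. One lesson of their work is that the energy of $A_n$ itself gives a wrong answer, and that one has to optimise over the measures carried by $A_n$.

The second question is Dvoretzky's covering problem \cite{Dv}. The second moment method of Billard \cite{Bi,Ka85} shows that the condition
\begin{equation}\label{billard}
\int_{\T^d}\exp\Bigl(\sum_{n=1}^\infty\L\bigl(A_n\cap(A_n+h)\bigr)\Bigr)\,dh=\infty
\end{equation}
is necessary for covering. It is also sufficient for arcs (Shepp \cite{Sh}), for homothetic simplexes (Kahane \cite{Ka90}) and, by a recent theorem of Zhou \cite{Zh}, for balls. Anttila and Myllyoja \cite{AM} solved the problem for intervals with arbitrarily distributed centres. Covering conditions and the dimension of the uncovered set in higher dimensions were studied by El H\'elou \cite{ElH}, and scale invariant Poisson models with more general shapes are treated in \cite{Br,SS}.

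In these cases the threshold is the one predicted by \eqref{billard}. This is no longer so when a generating set has structure on several scales. Example~\ref{shells} gives rotation invariant sets, depending on a volume parameter $\lambda$, for which \eqref{billard} holds when $\lambda>8/3$ and the usual first moment argument gives covering when $\lambda>4$, whereas the true threshold is $\lambda=2+\sqrt2$. The purpose of this paper is to find the threshold for sets of general shape.

We first describe the setting. Fix $\rho>0$ and write $B_j:=B(0,j\rho)\subset\R^d$, where $B(x,r)$ is an open ball. Let $\bA:=(A_n)_{n\in\N}$ be a sequence of open subsets of $B_1$. Let $\Theta$ be a compact set of invertible $d\times d$ matrices of norm at most $1/(10\rho)$. Assume that $L_n\in\Theta$ and $x_n\in\T^d$, $n\in\N$, are independent random variables, that each $x_n$ is uniformly distributed, and that $J:=\E|\det L_n|$ does not depend on $n$. The \emph{uncovered set} is
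\[
\bF:=\T^d\setminus\limsup_{n\to\infty}(x_n+L_nA_n).
\]
The classical model is the one where $\rho=1/10$ and every $L_n$ is the identity.

Let $p_r$ be the centred Gaussian density on $\R^d$ with covariance $r^2I$, and write $P_r\mu:=p_r*\mu$. The \emph{entropy at scale $r$} of a measure $\mu$ is
\[
H_r(\mu):=\int_{\R^d}\Phi(P_r\mu)\,d\L,\qquad\text{where }\Phi(t):=t\log t-t+1\ge0.
\]
By a \emph{tilt} of an open set $A\subset B_1$ we mean a Radon measure $\mu$ on $\R^d$ such that $\mu(A)=0$ and $\mu=\L$ outside $\overline{B_3}$. Define
\begin{equation}\label{defkappa}
\kappa(\bA):=\inf\Bigl\{\limsup_{r\to0}\frac{\sum_{n=1}^\infty H_r(\mu_n)}{\log(1/r)}:\ \mu_n\text{ is a tilt of }A_n\text{ for all }n\Bigr\}.
\end{equation}
A tilt describes where an uncovered point lies relative to the $n$th set. It may put extra mass into the holes of $A_n$, which makes $A_n$ less visible at coarse scales and costs more entropy at fine ones. The torus has about $r^{-d}$ different locations at scale $r$, so the entropy available at that scale is $d\log(1/r)$.

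The index can also be written in terms of series whose $n$th term depends only on $A_n$. For a finitely supported probability measure $w$ on $]0,1[$, let
\[
\mathcal C_w(A):=\inf\Bigl\{\int\frac{H_r(\mu)}{\log(1/r)}\,dw(r):\ \mu\text{ is a tilt of }A\Bigr\}.
\]

For the lower bound we need two conditions.
\begin{itemize}
\item[(D)] There are $c>0$ and $0<\gamma\le1$ such that for all $n\in\N$, $x\notin A_n$ and $0<t\le1$, there is $s\in[t,t^\gamma]$ with $\L(B(x,s)\setminus A_n)\ge c\L(B(x,s))$.
\item[(R)] There are $C,\beta>0$ such that for all $n\in\N$ and $\xi,h\in\R^d\setminus\{0\}$,
\[
\bigl|\E\bigl(|\det L_n|\,e^{2\pi i\langle\xi,L_n^{-1}h\rangle}\bigr)\bigr|\le C(|\xi||h|)^{-\beta}.
\]
\end{itemize}
Condition (D) holds for convex sets of any eccentricity. It also holds for arbitrary unions of grid cubes whose side length is at least a fixed power of $\diam A_n$ (see Remark~\ref{grid}). By the standard decay estimates for Fourier transforms, (R) holds if $d\ge2$ and the $L_n$ are uniformly distributed rotations. It also holds, for any $d\ge1$, if the $L_n$ have a common smooth density, which may be supported arbitrarily close to the identity.

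\begin{theorem}\label{main}
Let $\bA$ and $\bF$ be as above, and let $K\subset\T^d$ be compact and non-empty.
\begin{itemize}
\item[(a)] If $J\kappa(\bA)>\dimp K$, then $K\cap\bF=\emptyset$ almost surely. Otherwise $\dimH(K\cap\bF)\le\dimp K-J\kappa(\bA)$ almost surely.
\item[(b)] If {\rm(D)} and {\rm(R)} hold and $J\kappa(\bA)<\dimH K$, then almost surely $\dimH(K\cap\bF)\ge\dimH K-J\kappa(\bA)$.
\item[(c)] With $w$ ranging over the finitely supported probability measures on $]0,\delta[$,
\[
\kappa(\bA)=\lim_{\delta\to0}\,\sup_w\sum_{n=1}^\infty\mathcal C_w(A_n).
\]
\end{itemize}
\end{theorem}

For the classical model we obtain a statement of the same kind as Falconer's theorem on self-affine sets \cite{Fal}: one inequality always holds, and equality is typical.

\begin{corollary}\label{corollary}
Let $d\ge2$ and $\rho=1/10$. Fix rotations $R_n\in SO(d)$ and throw the sets $R_nA_n$ on $\T^d$ by independent uniform translations.
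\begin{itemize}
\item[(i)] If $\kappa(\bA)>d$, then for every choice of $(R_n)_{n\in\N}$ the torus is almost surely covered infinitely often.
\item[(ii)] If $\kappa(\bA)<d$ and {\rm(D)} holds, then for Haar almost every choice of $(R_n)_{n\in\N}$ the uncovered set almost surely has Hausdorff dimension $d-\kappa(\bA)$. If the sets $A_n$ are rotation invariant, this holds without rotations.
\end{itemize}
\end{corollary}

On the sphere, where sets are moved by random rotations to begin with, the same formula holds (Theorem~\ref{sphere}). Two things are left open. We do not decide the critical case $J\kappa(\bA)=d$, which \cite{Sh,Ka90,Zh} settle for their particular shapes. Moreover, we do not find the threshold for exceptional orientations, for which the formula may fail (Example~\ref{strips}).

For the upper bound, we choose an uncovered point and estimate how much information its approximate position carries about the random sets. This is modelled on the converse part of the rate distortion theorem \cite[Chapter 10]{CT}. Measurable selections were used in covering problems, in a different way, in \cite{AM}. The lower bound is a truncated second moment argument, in the form used by Berestycki \cite{Be} for Gaussian multiplicative chaos. The principle that entropy rather than the second moment governs such constructions goes back to Kahane and Peyri\`ere \cite{KP}. Here a single factor of the random product may act on all scales at once, and Lemma~\ref{key} replaces the usual independence between scales.

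Section~\ref{auxiliary} collects auxiliary results, and Theorem~\ref{main}.(a) is proved in Section~\ref{upper}. In Section~\ref{tilts} we show that bounded tilts suffice under (D), and we prove (c). Part (b) is proved in Section~\ref{lower}. Section~\ref{examples} contains the proof of Corollary~\ref{corollary} and the examples, and Section~\ref{remarks} deals with spheres and the critical case.

\section{Auxiliary results}\label{auxiliary}

We identify a non-negative function with the measure having it as a density, and integrals without a specified measure are taken with respect to $\L$. The letter $C$ denotes constants that may change from line to line. Set
\[
\ell(r):=\log(e/r),\qquad\Lambda:=\max_{L\in\Theta}\|L^{-1}\|,\qquad\e_0:=\rho/\Lambda\le1/10.
\]

\begin{lemma}\label{Phi}
Let $M\ge1$ and $\e>0$.
\begin{itemize}
\item[(i)] $t\log u\le\Phi(t)+u-1$ for all $t\ge0$ and $u>0$.
\item[(ii)] $\Phi(t)\le(t-1)^2$ for $t\ge0$, and $(t-1)^2\le2M\Phi(t)$ for $0\le t\le M$.
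\item[(iii)] There is $C_\e$, depending only on $\e$, such that for $0\le t\le M$ and $u\ge0$,
\[
\Phi(t)\le(1+\e)\Phi(u)+(C_\e+\log M)|t-u|.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Claim (i) says that $\Phi$ lies above its tangent at $u$. Claim (ii) follows from $\log t\le t-1$ and $\Phi''(t)=1/t$. For (iii), choose $0<\delta<1/2$ with $(1+\e)\Phi(2\delta)\ge1$. If $t\ge\delta$, convexity gives $\Phi(t)\le\Phi(u)+|\log t||t-u|$. If $t<\delta$, then $\Phi(t)\le1$, and either $u\le2\delta$, so that $(1+\e)\Phi(u)\ge1$, or $|t-u|\ge\delta$.
\end{proof}

The functional $H_r$ is convex and, by Jensen's inequality, non-increasing in $r$. Hence, whenever the upper limit in \eqref{defkappa} is finite,
\begin{equation}\label{growth}
\sum_{n=1}^\infty H_r(\mu_n)\le C\ell(r)\quad\text{for all }0<r\le1.
\end{equation}
By Lemma~\ref{Phi}.(ii), the \emph{trivial tilt} $1-\chi_A$ satisfies
\begin{equation}\label{trivial}
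H_r(1-\chi_A)\le\|P_r\chi_A\|_2^2\le\L(A).
\end{equation}
On $B_3$, the function $P_r\mu$ is at least a constant multiple of $\mu(\overline{B_3})$. Thus Lemma~\ref{Phi}.(i) with $u=e$ gives, for every tilt $\mu$,
\begin{equation}\label{mass}
\mu(\overline{B_3})\le C(r,\rho,d)\,(1+H_r(\mu)).
\end{equation}

We use two standard consequences of Jensen's inequality, namely the superadditivity of relative entropy and the data processing inequality.
\begin{itemize}
\item[(E1)] If $q$ is a probability density with respect to a product $\prod_n\P_n$ of probability measures and $q_n$ are its marginal densities, then $\sum_n\int\Phi(q_n)\,d\P_n\le\int q\log q\,d\prod_n\P_n$.
\item[(E2)] If a Markov kernel maps $m$ to $m'$ and $qm$ to $q'm'$, where $m$ and $m'$ are $\sigma$-finite and $q\ge0$, then $\int\Phi(q')\,dm'\le\int\Phi(q)\,dm$.
\end{itemize}

Let $\theta_n$ be the distribution of $L_n$. We realise $\omega_n:=(L_n,x_n)$ as the coordinates of the compact space $\Omega:=(\Theta\times\T^d)^\N$ with the measure $\P:=\prod_n\P_n$, where $\P_n:=\theta_n\times\L$. Then $\bF$ is the union of the compact sets
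\[
F_N=F_N(\omega):=\T^d\setminus\bigcup_{n\ge N}(x_n+L_nA_n).
\]
A probability measure $\nu$ is called \emph{$(s,M)$-Frostman} if $\nu(B(y,r))\le Mr^s$ for all $y$ and $r$.

\begin{lemma}\label{selection}
Let $K\subset\T^d$ be compact, $s\ge0$ and $M,N\in\N$. The set $\mathcal E$ of those $\omega$ for which $K\cap F_N(\omega)$ carries an $(s,M)$-Frostman measure is compact, and such a measure $\nu_\omega$ can be chosen as a Borel function of $\omega\in\mathcal E$. Moreover, $\dimH(K\cap\bF)$ is Borel measurable and almost surely constant.
\end{lemma}

\begin{proof}
Since the sets $A_n$ are open, $\{(\omega,y):y\in F_N(\omega)\}$ is closed. Therefore the pairs $(\omega,\nu)$ in question form a compact set, and the first two claims follow from \cite[Theorem 18.18]{Ke}. By Frostman's lemma \cite[Theorem 8.8]{Mat}, each event $\{\dimH(K\cap\bF)>t\}$, $t\ge0$, is a countable union of sets of the form $\mathcal E$. It is a tail event, so Kolmogorov's zero-one law applies.
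\end{proof}

\section{Upper bound for Hausdorff dimension}\label{upper}

In this section neither (D) nor (R) is assumed. Theorem~\ref{main}.(a) follows from the next proposition, which turns uncovered points into tilts.

\begin{proposition}\label{uppermain}
Let $K\subset\T^d$ be a compact set which can be covered by $O(r^{-\alpha})$ balls of radius $r$ as $r\to0$. Let $s\ge0$, and assume that with positive probability there are $M,N\in\N$ such that $K\cap F_N$ carries an $(s,M)$-Frostman measure. Then there are tilts $\mu_n$ of $A_n$ such that
\begin{equation}\label{upperineq}
J\sum_{n=1}^\infty H_r(\mu_n)\le(\alpha-s)\log(1/r)+C\quad\text{for all }0<r\le1.
\end{equation}
\end{proposition}

\begin{proof}
Cutting $K$ into finitely many pieces and using translation invariance, we may assume that $K\subset B(0,\e_0)$, and we regard $K$ as a subset of $\R^d$. Fix $M$ and $N$ such that the event $\mathcal E$ of Lemma~\ref{selection} has positive probability. Let $\Q$ be a probability under which $\omega$ has distribution $\P(\,\cdot\mid\mathcal E)$ and, given $\omega$, a point $X\in K$ has distribution $\nu_\omega$. For $n<N$ we use the trivial tilts, which contribute a bounded amount by \eqref{trivial}.

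{\sl Step 1. Construction of the tilts.} Let $n\ge N$. Equip $Y:=\Theta\times\R^d$ with the measure $m_n:=\theta_n\times\L$. For every $y\in\R^d$ and every Borel function $\varphi\ge0$,
\begin{equation}\label{push}
\int_Y\varphi(L^{-1}(y-x))\,dm_n(L,x)=J\int\varphi.
\end{equation}
Let $Y_0:=\{(L,x)\in Y:|L^{-1}x|<2\rho\}$. Since $|x|<1/5$ on $Y_0$, we may also regard $Y_0$ as a subset of $\Theta\times\T^d$, and there $m_n=\P_n$. Define $\mu_n$ by
\begin{equation}\label{defmu}
\begin{split}
J\int\varphi\,d\mu_n:={}&\E_\Q\bigl(\chi_{Y_0}(\omega_n)\varphi(L_n^{-1}(X-x_n))\bigr)\\
&+\E_\Q\int_{Y\setminus Y_0}\varphi(L^{-1}(X-x))\,dm_n(L,x).
\end{split}
\end{equation}
As $|L^{-1}X|\le\rho$, the point $L^{-1}(X-x)$ lies in $B_3$ if $(L,x)\in Y_0$, and outside $B_1$ otherwise. The first fact and \eqref{push} show that $\mu_n=\L$ outside $B_3$. The second fact and $X\notin x_n+L_nA_n$ show that $\mu_n(A_n)=0$. Thus $\mu_n$ is a tilt of $A_n$.

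{\sl Step 2. The information in a blurred point.} Fix $0<r\le1$ and put $r':=r/\Lambda$. Let $V:=X+\zeta$, where $\zeta$ has density $p_{r'}$ and is independent of $(\omega,X)$. Let $\pi$ be the density of $V$. The distribution of $(V,\omega)$ has the density
\[
q(v,\omega):=\frac{\chi_{\mathcal E}(\omega)P_{r'}\nu_\omega(v)}{\P(\mathcal E)\pi(v)}
\]
with respect to $\pi\times\P$, and $q(v,\cdot)$ is a probability density for each $v$. The Frostman condition gives $P_{r'}\nu_\omega\le Cr^{s-d}$.

Cover $K$ by balls $B(y_i,r')$, $i=1,\dots,k$, where $k\le Cr^{-\alpha}$, and let $\pi':=k^{-1}\sum_ip_{r'}(\cdot-y_i)$. Since $|V-y_i|\le r'+|\zeta|$ for some $i$, Jensen's inequality yields
\[
-\E_\Q\log\pi(V)\le-\E_\Q\log\pi'(V)\le\log k+d\log r+C.
\]
Hence $\E_\Q\log q(V,\omega)\le(\alpha-s)\log(1/r)+C$. Let $q_n(v,\cdot)$ be the $n$th marginal density of $q(v,\cdot)$. Applying (E1) for each $v$ and integrating, we get
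\begin{equation}\label{info}
\sum_{n\ge N}\int\Phi(q_n)\,d(\pi\times\P_n)\le(\alpha-s)\log(1/r)+C.
\end{equation}

{\sl Step 3. Comparison with $H_r(\mu_n)$.} Define $\bar q_n$ on $\R^d\times Y$ to be $q_n$ on $\R^d\times Y_0$ and $1$ elsewhere. Consider the Markov kernel that sends $(v,L,x)$ to the Gaussian distribution with mean $L^{-1}(v-x)$ and covariance
\[
r^2I-(r')^2L^{-1}(L^{-1})^T.
\]
This matrix is positive semi-definite by the choice of $r'$. By \eqref{push}, the kernel maps $\pi\times m_n$ to $J\L$.

The measure $\bar q_n(\pi\times m_n)$ is the sum of two parts: the distribution of $(V,\omega_n)$ restricted to $\R^d\times Y_0$, and $\pi\times m_n|_{Y\setminus Y_0}$. They correspond to the two terms of \eqref{defmu}, with $X+\zeta$ in place of $X$. For every $L$, the sum of $L^{-1}\zeta$ and the noise added by the kernel has density $p_r$. Therefore the kernel maps $\bar q_n(\pi\times m_n)$ to $(P_r\mu_n)J\L$. By (E2) and $\Phi(1)=0$,
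\[
JH_r(\mu_n)\le\int\Phi(\bar q_n)\,d(\pi\times m_n)\le\int\Phi(q_n)\,d(\pi\times\P_n).
\]
Together with \eqref{info}, this gives \eqref{upperineq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}.(a)]
Let $\alpha>\dimp K$. Then $K$ is a countable union of compact sets $K_i$ of upper box dimension less than $\alpha$. If $K\cap\bF\ne\emptyset$ with positive probability, Proposition~\ref{uppermain} applies to some $K_i$ with $s=0$, and so $J\kappa(\bA)\le\alpha$. If $\dimH(K\cap\bF)>s$ with positive probability, then by Frostman's lemma it applies to some $K_i$ with this $s$, and so $J\kappa(\bA)\le\alpha-s$. Let $\alpha$ decrease to $\dimp K$.
\end{proof}

\section{Bounded tilts and the series formula}\label{tilts}

The tilts constructed above may be singular, whereas the second moment method requires bounded ones. The next proposition is the only place where the proof of Theorem~\ref{main} uses (D). It is based on the Calder\'on--Zygmund decomposition and on the idea of Stein's $L\log L$ theorem \cite{St}.

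\begin{proposition}\label{bounded}
Assume {\rm(D)} and let $\kappa(\bA)<\kappa'<\infty$. Then there are $M\ge1$ and Borel functions $f_n\colon\R^d\to[0,M]$ such that $f_n=0$ on $A_n$, $f_n=1$ outside $B_4$ and
\[
\limsup_{r\to0}\frac{\sum_nH_r(f_n)}{\log(1/r)}<\kappa'.
\]
\end{proposition}

\begin{proof}
Choose tilts $\mu_n$ for which the upper limit in \eqref{defkappa} is less than $\kappa'$. They satisfy \eqref{growth}.

{\sl Step 1. Truncation at height $2^j$.} For $j\ge1$, let $\mathcal D_{n,j}$ be the family of maximal half-open dyadic cubes $D$ with $\mu_n(D)>2^j\L(D)$, and let $Z_{n,j}$ be their union. Such cubes meet $\overline{B_3}$, and by \eqref{mass} their side lengths $t_D$ are at most $C2^{-j/d}$, uniformly in $n$. By maximality, they are disjoint and $\mu_n(D)\le2^{j+d}\L(D)$. The restriction of $\mu_n$ to the complement of $Z_{n,j}$ has a density bounded by $2^j$.

From now on $j\ge j_0$, where $j_0$ is a large constant. Each $D\in\mathcal D_{n,j}$ contains a point $x_D\notin A_n$, because $\mu_n(D)>0$. Let $s_D\in[t_D,t_D^\gamma]$ be given by (D), and put $S_D:=B(x_D,s_D)$. If $j_0$ is large enough, then $D\cup S_D\subset B_4$.

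Let $C_1:=2^d(2+\sqrt d)^d/c$. We claim that there are functions $\varphi_D\ge0$, vanishing outside $S_D\setminus A_n$, such that
\begin{equation}\label{greedy}
\int\varphi_D=\mu_n(D)\quad\text{and}\quad\sum_{D\in\mathcal D_{n,j}}\varphi_D\le C_12^j.
\end{equation}
By weak-star compactness and a diagonal argument, it is enough to treat finite subfamilies. We go through the cubes in order of increasing $s_D$. The cube $D$ and the earlier cubes $D'$ with $S_{D'}\cap S_D\ne\emptyset$ lie within distance $(2+\sqrt d)s_D$ of $x_D$. Hence their total $\mu_n$-mass is at most
\[
2^{j+d}(2+\sqrt d)^d\L(S_D)\le C_12^j\L(S_D\setminus A_n).
\]
Thus the function $C_12^j-\sum_{D'\text{ earlier}}\varphi_{D'}$ has integral at least $\mu_n(D)$ over $S_D\setminus A_n$, and we take $\varphi_D$ to be a suitable fraction of its restriction to this set. This proves \eqref{greedy}.

Define
\[
f_{n,j}:=\mu_n|_{\R^d\setminus Z_{n,j}}+\sum_{D\in\mathcal D_{n,j}}\varphi_D.
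\]
After a modification on a null set, this is a Borel function which is bounded by $(C_1+1)2^j$, vanishes on $A_n$ and equals $1$ outside $B_4$.

{\sl Step 2. The sum of the errors.} Let $e_j(r):=\sum_n\|P_r(f_{n,j}-\mu_n)\|_1$. We show that
\begin{equation}\label{errors}
\sum_{j\ge j_0}e_j(r)\le C\ell(r)\quad\text{for all }0<r\le1.
\end{equation}
Let $0<t\le1$ and $g:=P_t\mu_n$. If $D\in\mathcal D_{n,j}$ and $t_D\ge t$, then $\int_Dg\ge c_d\mu_n(D)$, where $c_d>0$ depends only on $d$. The part of $D$ where $g\le c_d2^{j-1}$ contributes at most $c_d\mu_n(D)/2$ to this integral, and so
\[
\mu_n(D)\le\frac2{c_d}\int_{D\cap\{g>c_d2^{j-1}\}}g.
\]
We may assume that $c_d2^{j_0-1}\ge2$. Then
\[
\sum_{j\ge j_0}g\chi_{\{g>c_d2^{j-1}\}}\le Cg\log g\,\chi_{\{g>2\}}\le C\Phi(g).
\]
Summing over $D$, $j$ and $n$ and using \eqref{growth}, we obtain
\begin{equation}\label{LlogL}
\sum_{j\ge j_0}\sum_n\sum_{D\in\mathcal D_{n,j},\ t_D\ge t}\mu_n(D)\le C\ell(t).
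\end{equation}

The signed measure $\varphi_D-\mu_n|_D$ has total mass zero and lives on a set of diameter at most $Ct_D^\gamma$. Since $\|p_r(\cdot-u)-p_r(\cdot-v)\|_1\le C|u-v|/r$, it follows that
\[
\|P_r(\varphi_D-\mu_n|_D)\|_1\le C\mu_n(D)\min\{1,t_D^\gamma/r\}.
\]
By \eqref{LlogL}, the left-hand side of \eqref{errors} is therefore at most
\[
C\ell(r^{1/\gamma})+C\sum_{i:\,2^{-i\gamma}<r}\frac{2^{-i\gamma}}r\,\ell(2^{-i})\le C\ell(r).
\]

{\sl Step 3. Averaging over the heights.} Let $\e>0$. By Lemma~\ref{Phi}.(iii),
\[
\sum_nH_r(f_{n,j})\le(1+\e)\sum_nH_r(\mu_n)+C'_\e\,j\,e_j(r),
\]
where $C'_\e$ does not depend on $j$ or $r$. For $j_1>j_0$, let $S:=\sum_{j=j_0}^{j_1}1/j$ and $f_n:=S^{-1}\sum_{j=j_0}^{j_1}f_{n,j}/j$. Convexity and \eqref{errors} give
\[
\sum_nH_r(f_n)\le(1+\e)\sum_nH_r(\mu_n)+CC'_\e S^{-1}\ell(r).
\]
Since the harmonic series diverges, the claim follows by choosing first $\e$ small and then $j_1$ large.
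\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}.(c)]
It is immediate from the definitions that the limit is at most $\kappa(\bA)$. Conversely, suppose that for some $0<\delta<1$ the supremum is less than $a<\infty$. Enumerate the rationals in $]0,\delta[$ as $r_1,r_2,\dots$, and fix $k\in\N$. Let $\mathcal S$ be the set of those $z\in[0,\infty[^k$ for which there are tilts with $\sum_nH_{r_i}(\mu_n)\le z_i\log(1/r_i)$ for all $i\le k$. It is convex and stable under increasing the coordinates. For every probability vector $w$ with positive entries, viewed as a measure on $\{r_1,\dots,r_k\}$,
\[
\inf_{z\in\mathcal S}\langle w,z\rangle=\sum_n\mathcal C_w(A_n).
\]
In particular, $\mathcal S\ne\emptyset$. If $(a,\dots,a)\notin\mathcal S$, the separation theorem gives a probability vector $w$ with $\langle w,z\rangle\ge a$ on $\mathcal S$. The weights $w'_i:=(1-\e)w_i+\e/k$ then satisfy $\sum_n\mathcal C_{w'}(A_n)\ge(1-\e)a$, which is impossible for small $\e$. Hence $(a,\dots,a)\in\mathcal S$.

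By \eqref{mass}, the corresponding tilts converge weakly, for every $n$, along a subsequence of $k\to\infty$. The limits $\mu_n$ are tilts because the sets $A_n$ are open. By Fatou's lemma, $\sum_nH_r(\mu_n)\le a\log(1/r)$ for all rational $r<\delta$, and by monotonicity for all $r<\delta$. Thus $\kappa(\bA)\le a$.
\end{proof}

\section{Lower bound for Hausdorff dimension}\label{lower}

Theorem~\ref{main}.(b) follows by combining Proposition~\ref{bounded} with the next result and letting $\kappa'$ decrease to $\kappa(\bA)$.

\begin{proposition}\label{lowermain}
Assume {\rm(R)}. Suppose that $\kappa'$, $M$ and $(f_n)_{n\in\N}$ satisfy the conclusion of Proposition~\ref{bounded}. If $K\subset\T^d$ is compact and $J\kappa'<\dimH K$, then $\dimH(K\cap\bF)\ge\dimH K-J\kappa'$ almost surely.
\end{proposition}

We begin with the inequality that brings entropy into the second moment estimate.

\begin{lemma}\label{key}
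Let $b$ and $\tilde b$ be bounded, compactly supported functions with $0\le f:=1+b\le M$, $\tilde b\ge-1$ and $\int\tilde b=\int b$. For $r>0$ and $0<\eta<1$, define $\psi:=P_r\log(1+(1-\eta)P_rb)$ and
\[
I:=\int\bigl(f\psi+fe^{-\psi}(1+\tilde b)-1\bigr)-2\int b.
\]
Then
\[
I\le H_r(f)+\eta\int\tilde bP_rb+\int\tilde b(b-P_rb)+\frac M\eta\|P_rb\|_2\Bigl(2\int\tilde b(\tilde b-P_r\tilde b)\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Write $g:=P_rf$, $\tilde g:=1+(1-\eta)P_rb\ge\eta$ and $a:=1/\tilde g-1$. Both $|a|$ and $|\log\tilde g|$ are at most $|P_rb|/\eta$, so all the integrals below converge. By the symmetry of $P_r$ and Lemma~\ref{Phi}.(i),
\begin{equation}\label{key1}
\int f\psi=\int g\log\tilde g\le H_r(f)+(1-\eta)\int b.
\end{equation}
Jensen's inequality gives $e^{-\psi}\le1+P_ra$. Moreover, $P_r(f(1+\tilde b))=g(1+\tilde b)+R$, where
\[
R(u):=\int p_r(u-v)f(v)\bigl(\tilde b(v)-\tilde b(u)\bigr)\,dv.
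\]
Hence
\begin{equation}\label{key2}
\int\bigl(fe^{-\psi}(1+\tilde b)-1\bigr)\le2\int b+\int b\tilde b+\int ag(1+\tilde b)+\int aR.
\end{equation}
Since $\tilde g$ lies between $1$ and $g$, we have $ag=-(1-\eta)(g-1)g/\tilde g\le-(1-\eta)P_rb$. As $1+\tilde b\ge0$, this implies
\begin{equation}\label{key3}
\int ag(1+\tilde b)\le-(1-\eta)\int b-(1-\eta)\int\tilde bP_rb.
\end{equation}
Finally, $\int aR\le\eta^{-1}\|P_rb\|_2\|R\|_2$ and
\[
\|R\|_2^2\le M^2\iint p_r(u-v)|\tilde b(v)-\tilde b(u)|^2\,du\,dv=2M^2\int\tilde b(\tilde b-P_r\tilde b).
\]
The claim follows by combining this with \eqref{key1}--\eqref{key3}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lowermain}]
We divide the proof into four steps.

{\sl Step 1. The spectral measure.} Let $b_n:=f_n-1$, and let $\sigma$ be the measure on $\R^d$ with density $\sum_n|\widehat{b_n}|^2$. Recall that $\widehat{p_r}(\xi)=e^{-2\pi^2r^2|\xi|^2}$. By Plancherel's theorem and Lemma~\ref{Phi}.(ii), there is $C_2$ such that
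\begin{equation}\label{spectral}
\sum_n\|P_rb_n\|_2^2\le\int\widehat{p_r}\,d\sigma=\sum_n\|P_{r/\sqrt2}\,b_n\|_2^2\le C_2\ell(r)
\end{equation}
for $0<r\le1$. In particular, $\sigma(B(0,1/r))\le C\ell(r)$. We may assume that $\beta\le1$ in (R). Summing over dyadic annuli, we get
\begin{equation}\label{tail}
\int\min\{1,(r|\xi|)^{-\beta}\}\,d\sigma(\xi)\le C\ell(r).
\end{equation}

Put $t_n:=J\int b_n$. Then $t_n=J\int b_n\varphi$ for a fixed $\varphi\in C_c^\infty(\R^d)$ equal to $1$ on $B_4$. Plancherel's theorem, the Cauchy--Schwarz inequality and \eqref{tail} with $r=1$ show that $\sum_nt_n^2<\infty$. Fix $N$ such that $|t_n|\le1/2$ for $n\ge N$.

Choose $s>0$ and $\alpha$ with $s+J\kappa'<\alpha<\dimH K$, and then $0<\eta<1$ so small that
\begin{equation}\label{eta}
(1+\eta)\bigl(J\kappa'+(JC_2+2)\eta\bigr)\le\alpha-s.
\end{equation}
Let $N'\ge N$. In what follows, $n$ ranges over $N,\dots,N'$. The constants may depend on $\eta$, but not on $N'$, on the scale or on the points considered.

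{\sl Step 2. Weights and good points.} For $y\in\T^d$, let $U_n(y):=L_n^{-1}(y-x_n)$, where $y-x_n$ is represented in $[-\frac12,\frac12[^d$. Since $L_nB_5\subset B(0,\frac12)$, every bounded Borel function $\varphi$ vanishing outside $B_5$ satisfies
\begin{equation}\label{onepoint}
\E\bigl(\varphi(U_n(y))\mid L_n\bigr)=|\det L_n|\int\varphi.
\end{equation}
Define
\[
W(y):=\prod_n\frac{f_n(U_n(y))}{1+t_n}.
\]
Then $\E W(y)=1$, and $W(y)=0$ if $y\in x_n+L_nA_n$ for some $N\le n\le N'$. The variables $U_n(y)$ remain independent under the probability $\P_y:=W(y)\P$.

For $k\in\N$, let $\psi_{n,k}$ be the function $\psi$ of Lemma~\ref{key} with $b=b_n$ and $r=e^{-k}$, and let $\varphi_{n,k}:=\chi_{B_5}\psi_{n,k}$. These functions are uniformly bounded and, by \eqref{spectral},
\begin{equation}\label{variance}
\sum_n\|\varphi_{n,k}\|_2^2\le Ck.
\end{equation}
Under $\P_y$, the variable $\varphi_{n,k}(U_n(y))$ has mean
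\[
m_{n,k}:=\frac J{1+t_n}\int f_n\varphi_{n,k}
\]
and variance at most $2JM\|\varphi_{n,k}\|_2^2$. By Bernstein's inequality, the $\P_y$-probability that
\begin{equation}\label{good}
\sum_n\bigl(\varphi_{n,k}(U_n(y))-m_{n,k}\bigr)\le\eta k
\end{equation}
fails is at most $e^{-k/C}$. Hence there is $k_0$, independent of $y$ and $N'$, such that the event $G(y)$ that \eqref{good} holds for all $k\ge k_0$ satisfies
\begin{equation}\label{first}
\E\bigl(W(y)\chi_{G(y)}\bigr)\ge1/2.
\end{equation}

{\sl Step 3. The two-point estimate.} Let $0<|h|\le\e_1:=\min\{\e_0,e^{-k_0}\}$. We prove that
\begin{equation}\label{second}
\E\bigl(W(y)\chi_{G(y)}W(y+h)\bigr)\le C|h|^{s-\alpha}.
\end{equation}
Put $k:=\lceil(1+\eta)\log(1/|h|)\rceil\ge k_0$ and $r:=e^{-k}$, and define
\[
\tilde b_n(u):=\frac1J\int|\det L|\,b_n(u+L^{-1}h)\,d\theta_n(L).
\]
Then $\tilde b_n\ge-1$, $\int\tilde b_n=\int b_n$ and $\tilde b_n=0$ outside $B_5$.

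The vectors $L_nU_n(y+h)$ and $L_nU_n(y)+h$ are congruent modulo $\Z^d$. Since $|h|\le1/10$, they coincide if either of them belongs to $L_nB_4\subset B(0,\frac25)$. Hence $f_n(U_n(y+h))=f_n(U_n(y)+L_n^{-1}h)$. By \eqref{good},
\[
\chi_{G(y)}\le\exp\Bigl(\eta k+\sum_n\bigl(m_{n,k}-\varphi_{n,k}(U_n(y))\bigr)\Bigr).
\]
Using independence and \eqref{onepoint}, we see that the left-hand side of \eqref{second} is at most
\begin{equation}\label{product}
e^{\eta k}\prod_n\frac{e^{m_{n,k}}}{(1+t_n)^2}\Bigl(1+J\int\bigl(f_ne^{-\varphi_{n,k}}(1+\tilde b_n)-1\bigr)\Bigr).
\end{equation}
We have $m_{n,k}\le J\int f_n\varphi_{n,k}+C|t_n|\|\varphi_{n,k}\|_2$ and $\log(1+t_n)\ge t_n-t_n^2$. So the logarithm of the $n$th factor is at most
\[
J\int\bigl(f_n\varphi_{n,k}+f_ne^{-\varphi_{n,k}}(1+\tilde b_n)-1\bigr)-2J\int b_n+2t_n^2+C|t_n|\|\varphi_{n,k}\|_2.
\]
Outside $B_5$ we have $f_n=1$ and $\tilde b_n=0$. Since $z+e^{-z}-1\ge0$, the first integral can only increase when $\varphi_{n,k}$ is replaced by $\psi_{n,k}$. By \eqref{variance}, the logarithm of \eqref{product} is therefore at most
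\begin{equation}\label{logbound}
\eta k+J\sum_nI_n+C\sqrt k,
\end{equation}
where $I_n$ is the quantity $I$ of Lemma~\ref{key} for $b_n$ and $\tilde b_n$.

By (R), $|\widehat{\tilde b_n}(\xi)|\le\min\{1,C(|\xi||h|)^{-\beta}\}|\widehat{b_n}(\xi)|$. In particular, $\sum_n|\int\tilde b_nP_rb_n|\le C_2\ell(r)$ by \eqref{spectral}. Since $1-\widehat{p_r}(\xi)\le C\min\{1,(r|\xi|)^\beta\}$, it follows from \eqref{tail} that both of the sums
\[
\sum_n\Bigl|\int\tilde b_n(b_n-P_rb_n)\Bigr|\quad\text{and}\quad\sum_n\int\tilde b_n(\tilde b_n-P_r\tilde b_n)
\]
are at most
\[
C\Bigl(\frac r{|h|}\Bigr)^\beta\int\min\{1,(r|\xi|)^{-\beta}\}\,d\sigma(\xi)\le C|h|^{\eta\beta}k\le\frac Ck.
\]
Now Lemma~\ref{key}, the Cauchy--Schwarz inequality and \eqref{spectral} give
\[
\sum_nI_n\le\sum_nH_r(f_n)+\eta C_2k+C\le(\kappa'+\eta C_2)k+C.
\]
Thus \eqref{logbound} is at most $(J\kappa'+(JC_2+2)\eta)k+C$, and \eqref{second} follows from \eqref{eta}.

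{\sl Step 4. Conclusion.} Write $\mathcal I_s(\nu):=\iint|y-y'|^{-s}\,d\nu(y)\,d\nu(y')$. Choose a probability measure $\nu$ on $K$ with $\mathcal I_\alpha(\nu)<\infty$ whose support has diameter at most $\e_1$. Define the random measure $d\nu_{N'}(y):=W(y)\chi_{G(y)}\,d\nu(y)$. By \eqref{first} and \eqref{second},
\[
\E\,\nu_{N'}(K)\ge\tfrac12\quad\text{and}\quad\E\,\nu_{N'}(K)^2\le\E\,\mathcal I_s(\nu_{N'})\le C\mathcal I_\alpha(\nu).
\]
By the Paley--Zygmund and Markov inequalities, there are $p_0>0$ and $C_3$, independent of $N'$, such that $\nu_{N'}(K)\ge1/4$ and $\mathcal I_s(\nu_{N'})\le C_3$ with probability at least $p_0$. With probability at least $p_0$, this happens for infinitely many $N'$.

The measure $\nu_{N'}$ is carried by the compact set $K\setminus\bigcup_{n=N}^{N'}(x_n+L_nA_n)$, and these sets decrease to $K\cap F_N$. A weak limit along the good values of $N'$ is therefore a non-zero measure on $K\cap F_N$, and it has finite $s$-energy by lower semi-continuity. Hence $\dimH(K\cap\bF)\ge s$ with positive probability, and so almost surely by Lemma~\ref{selection}. Let $s$ increase to $\dimH K-J\kappa'$.
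\end{proof}

\section{Proof of Corollary~\ref{corollary} and examples}\label{examples}

\begin{proof}[Proof of Corollary~\ref{corollary}]
For (i), apply Theorem~\ref{main}.(a) with $K=\T^d$ and the constant variables $L_n=R_n$, for which $J=1$. For (ii), apply (a) and (b) with uniformly distributed rotations $L_n$, and use Lemma~\ref{selection} and Fubini's theorem.
\end{proof}

\begin{remark}\label{grid}
Suppose that $A_n$ is the interior of a finite union of closed cubes from a grid of mesh $\delta_n\ge(\diam A_n)^{1/\gamma}$, where $0<\gamma\le1$ is fixed. Then (D) holds, however the cubes are chosen. Indeed, each $x\notin A_n$ lies in a closed grid cube disjoint from $A_n$, so we may take $s=t$ if $t\le\delta_n$. If $t>\delta_n$, we take $s=\max\{t,\diam A_n\}\le t^\gamma$ and use the isodiametric inequality.
\end{remark}

In the first example we calculate the threshold for sets with two scales. The sets are rotation invariant, so the example belongs to the classical model.

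\begin{example}\label{shells}
Let $d\ge2$, $\lambda>0$, $0<p<1$ and $\tau>1$. For large $n$, let $D_n:=B(0,\rho_n)$ have volume $\lambda/n$, put $\delta_n:=\rho_n^\tau$ and define
\[
A_n:=\{x\in D_n:\text{the fractional part of }|x|/\delta_n\text{ exceeds }1-p\}.
\]
Thus $A_n$ is a union of thin concentric shells filling a proportion $p+o(1)$ of $D_n$, and (D) holds with $\gamma=1$. We show that
\begin{equation}\label{shellkappa}
\kappa(\bA)=\lambda d\bigl(1-(1-p)^{1/\tau}\bigr).
\end{equation}
Let $q:=-\log(1-p)$ and $a_0:=e^{-q/\tau}$. Note that
\[
p+(1-p)\Phi\Bigl(\frac a{1-p}\Bigr)=\Phi(a)+qa\quad\text{and}\quad\Phi(a)+\frac{qa}\tau\ge1-a_0
\]
for all $a\ge0$, with equality in the latter for $a=a_0$. The sums of $\lambda/n$ over $\{n:\rho_n>r\}$ and over $\{n:\delta_n>r\}$ are asymptotic to $\lambda d\log(1/r)$ and $\tau^{-1}\lambda d\log(1/r)$, respectively. Replacing $r$ by $r\ell(r)^{\pm1}$ does not change these asymptotics. Below, $o(1)$ refers to $r\to0$ and $n\to\infty$.

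For the upper bound, let $f_n$ equal $0$ on $A_n$, $a_0/(1-p)$ on $D_n\setminus A_n$ and $1$ elsewhere. If $\delta_n>r/\ell(r)$, we use
\[
H_r(f_n)\le\int\Phi(f_n)=(\Phi(a_0)+qa_0+o(1))\lambda/n.
\]
If $\delta_n\le r/\ell(r)$ and $\rho_n>r$, we compare $f_n$ with $\bar f_n:=1+(a_0-1)\chi_{D_n}$. Moving mass radially within each period gives $\|P_r(f_n-\bar f_n)\|_1\le C\delta_n/(rn)$, and so $H_r(f_n)\le(\Phi(a_0)+o(1))\lambda/n$ by Lemma~\ref{Phi}.(iii). If $\rho_n\le r$, then $H_r(f_n)\le\|P_r(f_n-1)\|_2^2\le Cr^{-d}n^{-2}$, and these terms have a bounded sum. Altogether, $\kappa(\bA)\le\lambda d(\Phi(a_0)+qa_0/\tau)=\lambda d(1-a_0)$.

For the lower bound, it suffices by Proposition~\ref{bounded} to consider uniformly bounded functions $f_n\ge0$ vanishing on $A_n$. Let $a_n$ be the mean of $f_n$ over $D_n$. If $\rho_n>r\ell(r)$, the mean of $P_rf_n$ over $D_n$ is $a_n+o(1)$, and Jensen's inequality gives $H_r(f_n)\ge(\Phi(a_n)-o(1))\lambda/n$. If $\delta_n>r\ell(r)$, the same argument applied separately to $A_n$ and $D_n\setminus A_n$ gives $H_r(f_n)\ge(\Phi(a_n)+qa_n-o(1))\lambda/n$. Hence
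\[
\frac{\sum_nH_r(f_n)}{\log(1/r)}\ge\lambda d(1-a_0)+\frac q\tau\bigl(u(r^{1/\tau})-u(r)\bigr)-o(1),
\]
where $u(r):=(\log(1/r))^{-1}\sum_{\rho_n>r}\lambda a_n/n$. Since $u$ is bounded near $0$, the upper limit of $u(r^{1/\tau})-u(r)$ is non-negative. This proves \eqref{shellkappa}.

For $p=1/2$ and $\tau=2$, the torus is therefore covered when $\lambda>2+\sqrt2$ and is not covered when $\lambda<2+\sqrt2$. The first moment argument, in which every cube of a fine grid must lie in a single set, sees only the indices with $\delta_n$ larger than the mesh. It requires $\lambda p/\tau>1$, that is, $\lambda>4$. On the other hand, let $\Xi(h)$ be the sum in \eqref{billard}. The above use of Jensen's inequality, with $t^2$ in place of $\Phi(t)$, gives
\[
\int\Xi\,p_{\sqrt2r}=\sum_n\|P_r\chi_{A_n}\|_2^2\ge\bigl(\tfrac38\lambda d-o(1)\bigr)\log(1/r).
\]
Since $\exp(\int\Xi\,p_{\sqrt2r})\le1+Cr^{-d}\int(e^\Xi-1)$, condition \eqref{billard} holds for all $\lambda>8/3$.
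\end{example}

The next example shows that (R) cannot be omitted from Theorem~\ref{main}.(b).

\begin{example}\label{strips}
Let $d=2$, $1<\lambda<2$ and $A_n:=\,]0,\frac1{20}[\,\times\,]0,\frac{20\lambda}n[$ for large $n$. We have $\|P_r\chi_{A_n}\|_2^2\le\frac\lambda n\min\{1,\frac C{nr}\}$, and so $\kappa(\bA)\le\lambda<2$ by \eqref{trivial}. Nevertheless, the translates $x_n+A_n$ cover the torus. Indeed, choose $\e>0$ with $(1-\e)\lambda>1$, and fix an arc $I$ of length $\e/20$. The indices $n$ for which the horizontal side of $x_n+A_n$ contains $I$ almost surely have density $(1-\e)/20$. The vertical side of the $k$th such rectangle has length asymptotic to $(1-\e)\lambda/k$. By Shepp's theorem \cite{Sh}, these rectangles almost surely cover $I\times\T^1$ infinitely often.
\end{example}

Finally, we show that (D) cannot be omitted either.

\begin{example}\label{density}
Let $d\ge2$ and $\rho=1/10$, and let the $L_n$ be uniformly distributed rotations. Put $\delta_k:=e^{-k!}$. For large $k$, let $A_{2k-1}=A_{2k}$ be the ball $B_1$ with the closed cubes of side length $\delta_k^3$ centred at the points of $\delta_k\Z^d$ removed. Each of these sets has $O(\delta_k^{-d})$ holes, so the probability that a hole of one of the two random copies meets a hole of the other is $O(\delta_k^d)$. Almost surely, for all large $k$, the two copies therefore cover $(x_{2k-1}+B_1)\cap(x_{2k}+B_1)$. These intersections are independent, and they contain any given small ball with a fixed positive probability. Hence $\bF=\emptyset$ almost surely.

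However, $\kappa(\bA)<d$. To see this, define a tilt $\mu^{(k)}$ of $A_{2k}$ as follows: in each cube of side length $\delta_k$ which is centred on $\delta_k\Z^d$ and meets $B_1$, spread the Lebesgue measure of the cube uniformly over its central hole. Given a small $r$, let $k$ be the largest index with $\delta_k>r^{d+2}$. For $i>k$, Lemma~\ref{Phi}.(ii) gives $H_r(\mu^{(i)})\le Cr^{-d-1}\delta_i$, and these terms have a bounded sum. For $i<k$, we have $H_r(\mu^{(i)})\le C\,i!$, and these terms add up to $o(\log(1/r))$. Finally, $\Phi(t)\le|t-1|\max\{1,\log t\}$ implies that $H_r(\mu^{(k)})\le2\L(B_2)(d\log(1/r)+C)$. Each tilt is used twice, so $\kappa(\bA)\le4d\L(B_2)<d$.
\end{example}

\section{Further generalisations and remarks}\label{remarks}

\subsection{Covering the sphere}
Let $d\ge2$, let $m$ be the normalised volume on the sphere $S^d$, and let $A_n\subset S^d$ be open sets with $m(A_n)<1$. Let $g_n\in SO(d+1)$ be independent and uniformly distributed, and put $\bF:=S^d\setminus\limsup_{n\to\infty}g_nA_n$. A tilt of $A_n$ now means a probability measure $\mu$ on $S^d$ with $\mu(A_n)=0$. With $P_r:=e^{r^2\Delta/2}$ and $H_r(\mu):=\int\Phi(P_r\mu)\,dm$, define $\kappa(\bA)$ by \eqref{defkappa}.

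\begin{theorem}\label{sphere}
If $\kappa(\bA)>d$, then $\bF=\emptyset$ almost surely. If $\kappa(\bA)<d$ and {\rm(D)} holds for geodesic balls, then $\dimH\bF=d-\kappa(\bA)$ almost surely.
\end{theorem}

\begin{proof}
We follow Sections~\ref{upper}--\ref{lower} with $J=1$ and list the changes. Since the Ricci curvature is non-negative, the kernel $p_r(u,v)$ of $P_r$ satisfies two-sided Gaussian bounds \cite{LY} and $\|p_r(u,\cdot)-p_r(v,\cdot)\|_1\le C\dist(u,v)/r$ \cite[Section 4.7]{BGL}. These are the estimates on $p_r$ used in Sections~\ref{upper} and \ref{tilts}.

In Proposition~\ref{uppermain}, no localisation is needed. Let $\mu_n$ be the distribution of $g_n^{-1}X$, and let $V$ have density $p_r(X,\cdot)$ given $(\omega,X)$. Step 2 is unchanged. The map $(v,g)\mapsto g^{-1}v$ sends $\pi\times\P_n$ to $m$. Since $P_r$ commutes with rotations, it sends the distribution of $(V,g_n)$ to $P_r\mu_n$. So Step 3 follows from (E2).

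In Proposition~\ref{bounded}, we use the radial projections of the dyadic cubes on the faces of $[-1,1]^{d+1}$, and we drop the condition involving $B_4$. The construction preserves total mass, so $\int f_n\,dm=1$.

Lemma~\ref{key} uses only that $P_r$ is a symmetric Markov operator. In Proposition~\ref{lowermain}, we take $U_n(y):=g_n^{-1}y$, $t_n=0$ and $\varphi_{n,k}:=\psi_{n,k}$. If $\dist(y,y')=\vartheta$, then, given $U_n(y)=u$, the point $U_n(y')$ is uniformly distributed on the geodesic sphere of radius $\vartheta$ around $u$. Thus $\tilde b_n$ is the corresponding spherical mean of $b_n$. On spherical harmonics of degree $j$, the operator $P_r$ is multiplication by $e^{-r^2j(j+d-1)/2}$, and the spherical mean is multiplication by a normalised Gegenbauer polynomial. For $\vartheta\le\pi/2$, the modulus of the latter is at most $\min\{1,C(j\vartheta)^{-(d-1)/2}\}$ \cite[Section 7.33]{Sz}. Hence Steps 1 and 3 apply with $j$ and $\vartheta$ in place of $|\xi|$ and $|h|$, and the other steps are unchanged.
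\end{proof}

\subsection{The critical case}
Proposition~\ref{uppermain} has no loss in the exponent. Taking $\alpha=d$ and $s=0$, we see that the torus is almost surely covered unless there are tilts with
\[
J\sum_nH_r(\mu_n)\le d\log(1/r)+O(1).
\]
We do not know a necessary and sufficient condition in the remaining window. By Example~\ref{shells}, it cannot be \eqref{billard}, even for rotation invariant sets.

\begin{thebibliography}{99}

\bibitem{AM} R. Anttila and M. Myllyoja, \emph{Dvoretzky covering problem for general measures}, arXiv:2601.11470.

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem{Be} N. Berestycki, \emph{An elementary approach to Gaussian multiplicative chaos}, Electron. Commun. Probab. \textbf{22} (2017), no. 27.

\bibitem{Bi} P. Billard, \emph{S\'eries de Fourier al\'eatoirement born\'ees, continues, uniform\'ement convergentes}, Ann. Sci. \'Ecole Norm. Sup. \textbf{82} (1965), 131--179.

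\bibitem{Br} E. I. Broman, \emph{The existence phase transition for scale invariant Poisson random fractal models}, arXiv:1803.00258.

\bibitem{CT} T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd ed., Wiley, 2006.

\bibitem{Dv} A. Dvoretzky, \emph{On covering a circle by randomly placed arcs}, Proc. Nat. Acad. Sci. USA \textbf{42} (1956), 199--203.

\bibitem{ElH} Y. El H\'elou, \emph{Recouvrement du tore $T^q$ par des ouverts al\'eatoires et dimension de Hausdorff de l'ensemble non recouvert}, C. R. Acad. Sci. Paris S\'er. A \textbf{287} (1978), 815--818.

\bibitem{Fal} K. J. Falconer, \emph{The Hausdorff dimension of self-affine fractals}, Math. Proc. Cambridge Philos. Soc. \textbf{103} (1988), 339--350.

\bibitem{FW} A.-H. Fan and J. Wu, \emph{On the covering by small random intervals}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{40} (2004), 125--131.

\bibitem{FJJS} D.-J. Feng, E. J\"arvenp\"a\"a, M. J\"arvenp\"a\"a and V. Suomala, \emph{Dimensions of random covering sets in Riemann manifolds}, Ann. Probab. \textbf{46} (2018), 1542--1596.

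\bibitem{JJKLS} E. J\"arvenp\"a\"a, M. J\"arvenp\"a\"a, H. Koivusalo, B. Li and V. Suomala, \emph{Hausdorff dimension of affine random covering sets in torus}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{50} (2014), 1371--1384.

\bibitem{Ka85} J.-P. Kahane, \emph{Some Random Series of Functions}, 2nd ed., Cambridge University Press, 1985.

\bibitem{Ka90} J.-P. Kahane, \emph{Recouvrements al\'eatoires et th\'eorie du potentiel}, Colloq. Math. \textbf{60/61} (1990), 387--411.

\bibitem{KP} J.-P. Kahane and J. Peyri\`ere, \emph{Sur certaines martingales de Benoit Mandelbrot}, Adv. Math. \textbf{22} (1976), 131--145.

\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. \textbf{156} (1986), 153--201.

\bibitem{Mat} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

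\bibitem{Pe} T. Persson, \emph{A note on random coverings of tori}, Bull. Lond. Math. Soc. \textbf{47} (2015), 7--12.

\bibitem{Sh} L. A. Shepp, \emph{Covering the circle with random arcs}, Israel J. Math. \textbf{11} (1972), 328--345.

\bibitem{SS} P. Shmerkin and V. Suomala, \emph{Spatially independent martingales, intersections, and applications}, Mem. Amer. Math. Soc. \textbf{251} (2018), no. 1195.

\bibitem{St} E. M. Stein, \emph{Note on the class $L\log L$}, Studia Math. \textbf{32} (1969), 305--310.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.

\bibitem{Zh} Y. Zhou, \emph{The higher-dimensional Shepp problem: an exact criterion for random ball coverings of tori}, arXiv:2609.02156.

\end{thebibliography}

\end{document}
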